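\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
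\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Fi}{F_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tw}[1]{{}^\tau\!#1}

\begin{document}

\title[Local points on modular curves of $\cD$-elliptic sheaves]
{A short proof of the criterion for local points \\ on modular curves of
$\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Papikian's determination of the local fields
over which a modular curve of $\cD$-elliptic sheaves has a rational
point. The proof does not use the classification of isogeny classes,
the \v{C}erednik--Drinfeld uniformization, or dual graphs of special
fibres.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main result of \cite{PapLoc},
which decides when a modular curve of $\cD$-elliptic sheaves has a
point over a given local field. We begin with the setting.

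Write $A=\F_q[T]$ and $F=\F_q(T)$. Let $C$ be the projective line with
function field $F$, and let $\infty$ be the pole of $T$. Fix a
quaternion division algebra $D$ over $F$ whose set $R$ of ramified
places does not contain $\infty$, and a sheaf $\cD$ of maximal orders
of $D$ on $C$. Put $\La=H^0(C-\infty,\cD)$ and $\G=\La^\times$. The
coarse moduli space $X=X^\cD$ of $\cD$-elliptic sheaves is a projective
curve, which plays over $F$ the role of a Shimura curve over $\Q$.

\vspace{0.1in}

Let $K$ be a finite extension of a completion $F_v$. Theorems
\ref{thmGood}, \ref{thmBad} and \ref{thmInf} below say exactly when
$X(K)\neq\emptyset$, for $v\notin R\cup\{\infty\}$, $v\in R$ and
$v=\infty$ respectively. They are Theorems 3.1, 4.1 and 5.10 of
\cite{PapLoc}, with no restriction on $q$ or $K$. The corresponding
results over $\Q$ are due to Jordan and Livn\'e \cite{JL} and Shimura
\cite{Shimura}.

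The proof in \cite{PapLoc}, the only earlier one that we know, needs
different machinery in each case. At the good places it uses the
classification and adelic description of isogeny classes
\cite[\S\S9--10]{LRS}. At the places in $R$ it uses Hausberger's
\v{C}erednik--Drinfeld theorem, the analysis of regular models in
\cite{JL}, the theory of superspecial $\cD$-elliptic sheaves, and a
class number formula. At $\infty$ it uses the structure of the quotient
of the Bruhat--Tits tree by $\G$.

We need none of these. From the theory of $X$ we take only Theorem
\ref{thmModuli}, on its construction and its analytic description over
$\Fi$, which is also the starting point of \cite{PapLoc}. At every
finite place, good or bad, we prove the same criterion:
\begin{quote}
\emph{$X(K)\neq\emptyset$ if and only if $K$ splits $D$ and the residue
field $k$ of $K$ has a Weil pair} (Definition \ref{defWeil}).
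\end{quote}
The necessity of a Weil pair is a dimension count, and a Weil pair
gives a sheaf over $k$ by Lang's theorem. The splitting of $D$ comes
from Galois descent on a two-dimensional vector space. To lift a sheaf
from $k$ one only has to lift a right ideal of $\La\otimes_A k$. At
$\infty$ we write down the points directly.

Most of these ideas have precedents. The dimension count is the
familiar computation of local invariants in the Honda--Tate theory of
Tate and Drinfeld, cf. \cite[App.~A]{LRS}; Frobenius endomorphisms of
$\cD$-elliptic sheaves are studied in \cite{AKP} and \cite{AHKP}. Our
sheaves over $k$ are induced from Drinfeld's elliptic sheaves of rank
one \cite{Drinfeld}, and are the counterparts of the CM points in
\cite[Thm.~4.10]{PapDS}. The lifting step is Drinfeld's argument for
smoothness, cf. \cite[\S4]{LRS}, used here at a ramified place in the
manner of Grothendieck--Messing theory. The descent argument goes back
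to Shimura; see also Remark \ref{remSplit}. At $\infty$ we look for
Galois-stable orbits, as Jordan, Livn\'e and Varshavsky do for
$p$-adically uniformized varieties \cite[\S4]{JLV}.

\section{Preliminaries}

\subsection{Notation}
The extension $K/F_v$ may be inseparable. Its ramification index is $e$
and its residue degree is $f$. We write $\cO_K$, $\fm$, $k$ for the
valuation ring, maximal ideal and residue field of $K$. When $v$ is
finite we call it $o$. Then $\wp\in A$ is the corresponding monic prime,
$\F_o=A/\wp$, and
$$
n=[k:\F_q]=f\deg(o).
$$
Degrees of places are taken over $\F_q$, and each valuation $\ord_w$ has
value group $\Z$.

A quadratic extension $E/F$ may also be inseparable. A place of $F$
\emph{splits} in $E$ if it has two extensions to $E$. We call $E$ a
\emph{CM field} if no place in $R\cup\{\infty\}$ splits in it.

\subsection{Quaternion algebras}
We use the following standard facts; see \cite{Reiner},
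\cite{Vigneras} and, for (Q4), \cite[Ch.~XIV]{SerreLF}.
\begin{itemize}
\item[(Q1)] The invariant $\inv_v D\in\Q/\Z$ is $1/2$ for $v\in R$ and
$0$ otherwise. For $v\in R$, the field $K$ splits $D$ if and only if
$ef$ is even.
\item[(Q2)] A quadratic extension of $F$ embeds in $D$ if and only if
no place in $R$ splits in it. All maximal $A$-orders of $D$ are
conjugate.
\item[(Q3)] For $o\in R$, the completion $\cD_o$ has a two-sided ideal
$\mathfrak P$ such that $\mathfrak P^2=\wp\cD_o$ and $\cD_o/\mathfrak P$
is the quadratic extension $\F_o^{(2)}$ of $\F_o$. Every full right
$\cD_o$-lattice in $D\otimes_FF_o$ is free of rank one.
\item[(Q4)] Let $E/F$ be finite and $\pi\in E^\times$. The cyclic
$E$-algebra
$$
\Delta=\bigoplus_{i=0}^{n-1}(k\otimes_{\F_q}E)\tau^i,\qquad
\tau\lambda=\lambda^q\tau\ \ (\lambda\in k),\qquad \tau^n=\pi,
$$
is central simple of dimension $n^2$. Its invariant at a place $w$ is
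$\deg(w)\ord_w(\pi)/n$.
\end{itemize}

\subsection{$\cD$-elliptic sheaves}
Let $B$ be an $A$-algebra and $\theta\in B$ the image of $T$. Put
$C_B=C\times_{\F_q}\Spec(B)$, and let $\tw{(\cdot)}$ denote pull-back by
the $q$-th power map of $B$. A \emph{$\cD$-elliptic sheaf} $\E$ over $B$
consists of a chain $\cdots\subset\cE_i\subset\cE_{i+1}\subset\cdots$ of
vector bundles of rank $4$ on $C_B$ with a right action of $\cD$, and
$\cD$-linear injections $t:\tw{\cE_i}\to\cE_{i+1}$ compatible with the
inclusions. The following conditions are imposed \cite[\S2]{LRS},
\cite[D\'ef.~3.5]{Hausberger}.
\begin{itemize}
\item[(a)] $\cE_{i+2}=\cE_i(\infty)$, and $\cE_{i+1}/\cE_i$ is a vector
bundle of rank $2$ on the section $\infty$.
\item[(b)] $\Coker(t)$ is a vector bundle of rank $2$ on the section
$T=\theta$.
\item[(c)] On geometric fibres, $\cE_0$ has Euler characteristic $0$ or
$1$.
\item[(d)] At each geometric point of $\Spec(B)$ above a place $o\in R$,
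a subfield $\F_o^{(2)}\subset\cD_o$ acts on $\Coker(t)$ by the sum of its
two embeddings over $\F_o$.
\end{itemize}
The $\cE_i$ agree away from $\infty$, so $\Coker(t)$ does not depend on
$i$. Condition (c) only normalizes the numbering, and can always be
arranged over a field by a shift.

Fix an isomorphism $D\otimes_F\Fi\cong\M_2(\Fi)$. Then $\G$ acts by
M\"obius transformations, with finite stabilizers, on the Drinfeld
half-plane $\Omega$. Recall that $\Omega(L)=L-\Fi$ for every finite
extension $L/\Fi$.

\begin{thm}\label{thmModuli}\hfill
\begin{enumerate}
\item $\cD$-elliptic sheaves have a coarse moduli scheme $X$, projective
of relative dimension $1$ over $\Spec(A)$ and smooth away from $R$.
\item $X_F=X'/G$, where $X'$ is the smooth fine moduli curve of
$\cD$-elliptic sheaves with a level structure, and the finite group $G$
acts by changing the level structure.
\item The rigid analytic space of $X_{\Fi}$ is isomorphic over $\Fi$ to
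$\G\backslash\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
The fine moduli schemes are constructed in \cite[\S\S4--6]{LRS} and,
over $R$, in \cite[Thm.~6.4]{Hausberger}. For the smoothness of their
quotients see \cite[p.~508]{KM}. Part (3) is the generic fibre of
\cite[Thm.~4.4.11]{BS}; strong approximation reduces the adelic quotient
there to $\G\backslash\Omega$.
\end{proof}

\section{Places of good reduction}

\begin{thm}\label{thmGood}
Suppose $v=o\notin R\cup\{\infty\}$.
\begin{enumerate}
\item For even $f$, we have $X(K)\neq\emptyset$.
\item For odd $f$, we have $X(K)\neq\emptyset$ if and only if some
polynomial
$$
x^2+ax+c\wp^f,\qquad a\in A,\quad c\in\F_q^\times,
$$
has a root $\alpha$ such that $F(\alpha)$ is a CM field, and either $o$
does not split in $F(\alpha)$ or $\wp$ does not divide $\alpha$.
\end{enumerate}
\end{thm}

In the definition, remark and two lemmas that follow, $o$ is
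\emph{any} finite place. We will use them again for $o\in R$.

\begin{defn}\label{defWeil}
A \emph{Weil pair} for $k$ consists of a CM field $E$ and an element
$\pi\in E$ that is integral over $A$, vanishes at exactly one place of
$E$, and satisfies $\Nr_{E/F}(\pi)\in\F_q^\times\wp^f$.
\end{defn}

\begin{rem}\label{remEven}
For even $f$ a Weil pair always exists. By weak approximation there is
a quadratic extension $E$ in which every place in $R\cup\{o,\infty\}$ is
inert, and we take $\pi=\wp^{f/2}$.
\end{rem}

\begin{lem}\label{lemFrob}
If $f$ is odd and $X(k)\neq\emptyset$, then $k$ has a Weil pair.
\end{lem}
\begin{proof}
A point of $X(k)$ gives a $\cD$-elliptic sheaf over $\bar k$ with an
automorphism $u$ that is semilinear for the Frobenius of $\bar k/k$.
Both are defined over a finite field, over which $u$ has some finite
order $r$. Then $u$ defines a descent datum for the extension of $k$ of
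degree $r$. So there is a $\cD$-elliptic sheaf $\E$ over $k$.

Let $V$ be the common generic fibre of the $\cE_i$. It has dimension $4$
over $k(T)$, so it is free of rank one over $D\otimes_Fk(T)$. The map
$t$ induces a bijection $\tau$ of $V$ that commutes with $D$ and
satisfies $\tau\lambda=\lambda^q\tau$ for $\lambda\in k$. Hence
$\pi:=\tau^n$ lies in the quaternion algebra $\End_{D\otimes_F k(T)}(V)$.
Let $Q$ be its reduced characteristic polynomial, so that $Q^2$ is its
characteristic polynomial on $V$.

Since $\pi$ commutes with $\tau$ and preserves the $k[T]$-lattice of
sections of $\cE_0$ regular away from $\infty$, we have $Q\in A[x]$. By
(b), the determinant of $t$ on this lattice lies in
$k^\times(T-\theta)^2$. As $\prod_{i=0}^{n-1}(T-\theta^{q^i})=\wp^f$, we
get $Q(0)\in\F_q^\times\wp^f$. At $\infty$ the map $t$ is bijective, so
by (a), $T^{-n}\pi^2$ is an automorphism of the stalk of $\cE_0$. Thus
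both roots of $Q$ have $\infty$-adic absolute value
$|T|^{n/2}=|\wp|^{f/2}$. A root in $F$ would be a constant times a power
of $\wp$, which is impossible as $f$ is odd. Therefore $E=F[\pi]$ is a
quadratic field, and $\Nr_{E/F}(\pi)=Q(0)$.

Now $V$ has dimension $2n$ over $E$ and is a module over
$\Delta\otimes_FD^{\mathrm{op}}$, with $\Delta$ as in (Q4). This algebra
is central simple of dimension $(2n)^2$ over $E$, so it equals
$\End_E(V)$. Hence $\Delta$ and $D\otimes_FE$ have the same invariants.
If a place $s$ of $F$ splits in $E$ and $w\mid s$, then $E_w=F_s$, and
so in $\Q/\Z$
$$
\inv_sD=\frac{\deg(s)\ord_w(\pi)}{n}=
\begin{cases}
-1/2 & \text{if } s=\infty,\\
\ord_w(\pi)/f & \text{if } s=o,\\
0 & \text{otherwise.}
\end{cases}
$$
The first case contradicts $\inv_\infty D=0$. In the other two the value
has odd order, so $s\notin R$. Thus $E$ is a CM field. The zeros of
$\pi$ lie above $o$. If $o$ splits, the formula shows that the two
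valuations of $\pi$ above $o$ are multiples of $f$. They are
non-negative with sum $f$, so exactly one of them is non-zero.
\end{proof}

\begin{lem}\label{lemCM}
A Weil pair $(E,\pi)$ for $k$ gives rise to a system $\E=(\cE_i,t)$ over
$k$ satisfying {\rm(a)--(c)}.
\end{lem}
\begin{proof}
Let $\nu:Y\to C$ be the normalization of $C$ in $E$. It is a smooth curve
over $\F_q$, possibly not geometrically connected. By (Q2) we may assume
$E\subset D$. The subsheaf $\cN=(\nu_*\cO_Y)\cdot\cD$ of the constant
sheaf $D$ is a left $\nu_*\cO_Y$-module. We regard it as a vector bundle
of rank $2$ on $Y$ with a right action of $\cD$.

The function $\pi$ has one zero and one pole, and its divisors of zeros
and poles have degree $n$. So the residue fields of these two places
embed in $k$. Choose $z\in Y(k)$ above the zero with $T(z)=\theta$.
Choose $y_0\in Y(k)$ above the pole, on the same component of
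$Y_{\bar k}$ as $z$, and put $y_i={}^{\tau^i}y_0$ for $i\in\Z$. On $Y_k$
we have
\begin{equation}\label{eqDiv}
y_i+y_{i+1}=\nu^*\infty,\qquad
\sum_{i=0}^{n-1}{}^{\tau^i}(z-y_0)=\operatorname{div}(\pi).
\end{equation}

Lang's theorem \cite{Lang} says that Frobenius minus the identity is
surjective on a connected commutative algebraic group over $\F_q$. Hence
there is $\xi\in\Pic^0(Y_{\bar k})$ with $\tw{\xi}-\xi=[y_0-z]$. By
\eqref{eqDiv}, ${}^{\tau^n}\xi=\xi$. Since finite fields have trivial
Brauer group, $\xi$ is the class of a line bundle $\cL_0$ on $Y_k$, and
$\tw{\cL_0}\cong\cL_0(y_0-z)$. Define $\cL_i$ for all $i\in\Z$ by
$\cL_{i+1}=\cL_i(y_i)$. The isomorphism extends to compatible
isomorphisms $\tw{\cL_i}\cong\cL_{i+1}(-z)$. Put
$$
\cE_i=\nu_*(\cL_i\otimes\cN_k),
$$
and let $t$ be induced by $\tw{\cL_i}\cong\cL_{i+1}(-z)\subset\cL_{i+1}$.
By \eqref{eqDiv}, $\cE_{i+2}=\cE_i(\infty)$. The quotients
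$\cE_{i+1}/\cE_i$ and $\Coker(t)$ are the fibres of a bundle of rank $2$
at $y_i$ and at $z$. This gives (a) and (b), and a shift gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGood}]
Since $X$ is smooth and proper at $o$, Hensel's lemma shows that
$X(K)\neq\emptyset$ if and only if $X(k)\neq\emptyset$. Condition (d) is
vacuous over $k$. So by Remark \ref{remEven} and the two lemmas,
$X(K)\neq\emptyset$ if and only if $k$ has a Weil pair. This proves (1).

Let $f$ be odd. For a Weil pair $(E,\pi)$ the norm of $\pi$ is not a
square, so $E=F(\pi)$ and $\pi$ is a root of a polynomial as in (2).
Conversely, let $\alpha$ be such a root, with $F(\alpha)$ a CM field. Its
zeros lie above $o$, and there are two of them exactly when $o$ splits
and $\wp$ divides $\alpha$. Otherwise $(F(\alpha),\alpha)$ is a Weil
pair.
\end{proof}

\section{Finite places of bad reduction}

\begin{thm}\label{thmBad}
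Suppose $v=o\in R$.
\begin{enumerate}
\item For even $f$, we have $X(K)\neq\emptyset$.
\item For odd $f$ and even $e$, we have $X(K)\neq\emptyset$ if and only
if there is $c\in\F_q^\times$ such that no place in
$(R-\{o\})\cup\{\infty\}$ splits in $F(\sqrt{c\wp})$.
\item For odd $f$ and odd $e$, we have $X(K)=\emptyset$.
\end{enumerate}
\end{thm}

We need two more lemmas, one to obstruct points and one to produce
them.

\begin{lem}\label{lemSplit}
If $X(K)\neq\emptyset$, then $K$ splits $D$.
\end{lem}
\begin{proof}
As $X_K$ is a smooth curve over a local field, $X(K)$ is infinite. The
quotient map $X'\to X_F$ is generically \'etale, so some point of $X(K)$
lifts to $X'(L)$ with $L/K$ finite Galois. The Galois conjugates of the
lift lie in one $G$-orbit. We obtain a $\cD$-elliptic sheaf $\E$ over $L$
that has a $\sigma$-semilinear automorphism for every
$\sigma\in\Gal(L/K)$.

The $L$-spaces $\Coker(t)$, $\cE_1/\cE_0$ and $\cE_2/\cE_1$ have
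dimension $2$. The first is a module over $D\otimes_FL$, and the others
are modules over the fibre $\M_2(\F_q)$ of $\cD$ at $\infty$. So
$\Aut(\E)$ acts on them by scalars, through characters $\psi$, $\psi_0$
and $\psi_1$. The characteristic polynomial of $u\in\Aut(\E)$ on $\cE_2$
has constant coefficients, because $C_L$ is projective. Computed on the
fibre $\cE_2/\cE_0$ at $\infty$, it is
$(x-\psi_0(u))^2(x-\psi_1(u))^2$. Computed on the fibre at $T=\theta$, it
has $\psi(u)$ as a root. Thus $\psi(u)\in\{\psi_0(u),\psi_1(u)\}$. A
group is never the union of two proper subgroups, so $\psi=\psi_i$ for
some $i\in\{0,1\}$.

Fix an idempotent $\varepsilon\in\M_2(\F_q)$ of rank one, and let $\ell$
be the line $(\cE_{i+1}/\cE_i)\varepsilon$. Then $\Aut(\E)$ acts
trivially on
$$
W=\Hom_L(\ell,\Coker(t)).
$$
So all $\sigma$-semilinear automorphisms of $\E$ induce the same map on
$W$. These maps form a semilinear action of $\Gal(L/K)$, commuting with
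the action of $D$ on $\Coker(t)$. By Galois descent, the invariants form
a $D\otimes_FK$-module of dimension $2$ over $K$. Hence $D\otimes_FK$ is
not a division algebra.
\end{proof}

\begin{rem}\label{remSplit}
When the point comes from a sheaf over $K$ itself, the action of $D$ on
$\Coker(t)$ already gives the conclusion \cite[Lem.~2.5]{PapDS}. Descent
to the field of moduli is carried out in \cite{PapDS} and \cite{AHKP}
assuming that this field splits $D$. Twisting by the line $\ell$ is what
lets us deduce the splitting instead.
\end{rem}

Let $\E$ be a system over an $A$-algebra $B$ satisfying (a)--(c). Write
$H(\E)$ for the restriction of $\tw{\cE_i}$ to the section $T=\theta$,
and $\Fil(\E)\subset H(\E)$ for the kernel of $t$ on this section. These
are right $\La\otimes_AB$-modules, independent of $i$. Identify
$\tw{\cE_i}$ with its image under $t$. By (b), near $T=\theta$,
\begin{equation}\label{eqMod}
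\cE_{i+1}=\{(T-\theta)^{-1}s\ :\ s\in\tw{\cE_i}\text{ reduces to an
element of }\Fil(\E)\}.
\end{equation}
In particular $\Coker(t)\cong\Fil(\E)$.

\begin{lem}\label{lemLift}
Let $P$ be a free right $\La\otimes_A\cO_K$-module of rank one. Let
$J\subset P$ be a submodule that is a direct summand of rank $2$ over
$\cO_K$. Suppose that a system $\E$ over $k$ satisfies {\rm(a)--(c)} and
$(H(\E),\Fil(\E))\cong(P,J)\otimes k$. Then $X(K)\neq\emptyset$.
\end{lem}
\begin{proof}
Put $B=\cO_K/\fm^r$ and $B'=\cO_K/\fm^{r+1}$, with $r\geq1$. Suppose that
$\E$ has been lifted to $B$, together with the isomorphism
$(H(\E),\Fil(\E))\cong(P,J)\otimes B$. We lift both to $B'$.

The $q$-th power map of $B'$ factors through a homomorphism
$\rho:B\to B'$. The chain $\cF_i=\rho^*\cE_i$ on $C_{B'}$ satisfies (a)
and lifts the chain $\tw{\cE_i}$. Since $P$ is free, we can lift the
image of a generator and obtain a map $P\otimes B'\to\cF_i|_{T=\theta}$,
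independent of $i$. It is an isomorphism by Nakayama's lemma.

Let $\cE'_{i+1}$ be equal to $\cF_i$ away from $T=\theta$. Near
$T=\theta$ define it by \eqref{eqMod}, with $\cF_i$ and $J\otimes B'$ in
place of $\tw{\cE_i}$ and $\Fil(\E)$. Choose a local basis
$s_1,\dots,s_4$ of $\cF_i$ such that $s_1,s_2$ reduce to a basis of
$J\otimes B'$. Then $\cE'_{i+1}$ has the basis
$$
(T-\theta)^{-1}s_1,\quad (T-\theta)^{-1}s_2,\quad s_3,\quad s_4.
$$
So the $\cE'_i$ form a chain of $\cD$-stable vector bundles, which lifts
the chain $\cE_i$ by \eqref{eqMod}. It follows that
$\tw{\cE'_i}=\rho^*\cE_i=\cF_i$, and we let $t$ be the inclusion
$\cF_i\subset\cE'_{i+1}$. Conditions (a)--(c) hold, and the new pair
$(H,\Fil)$ is $(P,J)\otimes B'$.

Finally, $J\otimes K$ is a two-dimensional module over $D\otimes_FK$. So
the characteristic polynomial on $J$ of an element of $\cD_o$ is its
reduced characteristic polynomial. Since $\Coker(t)\cong J\otimes B$,
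condition (d) holds at every stage. We have constructed compatible
points of $X(\cO_K/\fm^r)$ for all $r$, and hence a point of $X(\cO_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBad}]
We first show that $X(K)\neq\emptyset$ if and only if $K$ splits $D$ and
$k$ has a Weil pair. As $X$ is proper, a point over $K$ reduces to a
point over $k$. So necessity follows from Lemma \ref{lemSplit}, Lemma
\ref{lemFrob} and Remark \ref{remEven}.

For sufficiency take a Weil pair $(E,\pi)$, using the one from Remark
\ref{remEven} if $f$ is even. Let $\E$, $\cN$, $\cL_i$ and $z$ be as in
the proof of Lemma \ref{lemCM}, and let $A_E$ be the integral closure of
$A$ in $E$. By (Q3), the module $P=A_E\La\otimes_A\cO_K$ is free of rank
one over $\La\otimes_A\cO_K$. The line bundle $\tw{\cL_i}$ is trivial on
the finite scheme $Z=\Spec(A_E\otimes_Ak)$, the fibre of $Y_k$ over
$T=\theta$. Hence $H(\E)\cong P\otimes k$, compatibly with $A_E$ and
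$\La$. By Lemma \ref{lemLift} it remains to lift $\Fil(\E)$ to a summand
$J$ of $P$.

If $f$ is even, then $o$ is inert in $E$ and
$A_E\otimes_A\cO_K\cong\cO_K\times\cO_K$. This splits $P$ into two
submodules, corresponding to the two points of $Z$. The map $t$ vanishes
at $z$ and is bijective at the other point. So we can take for $J$ the
summand corresponding to $z$.

If $f$ is odd, then $\F_o^{(2)}\otimes_{\F_o}k$ is a field. By (Q3),
$\La\otimes_Ak$ is a local ring whose maximal ideal has dimension $2$
over $k$. Thus $P\otimes k$ has \emph{only one} submodule of dimension
$2$. Since $K$ splits $D$, the module $P\otimes K$ has a submodule of
dimension $2$, and we let $J$ be its intersection with $P$. Then
$J\otimes k=\Fil(\E)$ by uniqueness.

The criterion is proved. With (Q1) and Remark \ref{remEven}, it gives (1)
and (3). For (2), let $f$ be odd. If $F(\sqrt{c\wp})$ is as in (2), then
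it is a CM field, since $o$ ramifies in it, and it forms a Weil pair with
$\pi=(\sqrt{c\wp})^f$. Conversely, let $(E,\pi)$ be a Weil pair. The
place $o\in R$ does not split in $E$, and $\ord_o\Nr_{E/F}(\pi)$ is odd,
so $o$ ramifies. Hence $E$ has constant field $\F_q$, and $\pi^2/\wp^f$
has no zero or pole away from the one place above $\infty$. Therefore
$\pi^2=c\wp^f$ with $c\in\F_q^\times$, and $E=F(\sqrt{c\wp})$.
\end{proof}

\section{The place at infinity}

\begin{thm}\label{thmInf}
Suppose $v=\infty$. If $K\neq\Fi$, then $X(K)\neq\emptyset$. Moreover,
$X(\Fi)\neq\emptyset$ if and only if every place in $R$ has odd degree.
\end{thm}
\begin{proof}
We use Theorem \ref{thmModuli}(3). If $K\neq\Fi$, then any element of
$\Omega(K)=K-\Fi$ maps to a point of $X(K)$.

A place splits in $\F_{q^2}F$ exactly when its degree is even. Suppose
first that all places in $R$ have odd degree. By (Q2), $\F_{q^2}[T]$
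embeds in a maximal order of $D$, and hence in $\La$. So some
$\gamma\in\G$ has an irreducible reduced characteristic polynomial
$x^2-ax+b\in\F_q[x]$. After conjugating $\G$ in $\mathrm{GL}_2(\Fi)$, we
may assume that $\gamma$ acts by $\omega\mapsto a-b/\omega$. Let
$\omega\in\overline{\F}_q$ satisfy
$$
\omega^{q+1}-a\omega+b=0,\qquad\text{that is,}\qquad
\omega^q=\gamma\omega.
$$
Then $\omega\notin\F_q$, for otherwise it would be a root of $x^2-ax+b$.
So $\omega$ is a point of $\Omega$ over the unramified extension
$\Fi(\omega)$. Frobenius sends it to $\gamma\omega$, so its image in $X$
is rational over $\Fi$.

Now suppose that some place in $R$ has even degree. A non-scalar element
of finite order in $\G$ would generate $\F_{q^2}F$ inside $D$, contrary
to (Q2). Thus $\G/\F_q^\times$ is torsion-free. It therefore acts freely
on $\Omega$, and the map from $\Omega$ to $X$ is \'etale. A point of
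$X(\Fi)$ would lift to some $\omega\in\Omega(L)$ with $L/\Fi$ finite
Galois. For $\sigma\in\Gal(L/\Fi)$, of order $m$ say, there is
$\gamma\in\G$ with $\sigma\omega=\gamma\omega$. The two actions commute,
so $\gamma^m\omega=\sigma^m\omega=\omega$. Hence $\gamma^m$ is a scalar,
so $\gamma$ is a scalar, and $\sigma\omega=\omega$. This gives
$\omega\in\Fi$, which contradicts $\omega\in\Omega(L)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKP} K. Arai, S. Hattori, S. Kondo and M. Papikian,
\emph{$\cD$-elliptic sheaves and the Hasse principle}, arXiv:2409.19268.

\bibitem{AKP} K. Arai, S. Kondo and M. Papikian,
\emph{Drinfeld--Stuhler modules and the Hasse principle},
arXiv:1908.08678.

\bibitem{BS} A. Blum and U. Stuhler, \emph{Drinfeld modules and elliptic
sheaves}, in: Vector bundles on curves: new directions, Lecture Notes in
Math. 1649, Springer, 1997.

\bibitem{Drinfeld} V. Drinfeld, \emph{Commutative subrings of certain
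noncommutative rings}, Funct. Anal. Appl. \textbf{11} (1977), 9--12.

\bibitem{Hausberger} T. Hausberger, \emph{Uniformisation des vari\'et\'es
de Laumon--Rapoport--Stuhler et conjecture de Drinfeld--Carayol}, Ann.
Inst. Fourier \textbf{55} (2005), 1285--1371.

\bibitem{JL} B. Jordan and R. Livn\'e, \emph{Local diophantine properties
of Shimura curves}, Math. Ann. \textbf{270} (1985), 235--248.

\bibitem{JLV} B. Jordan, R. Livn\'e and Y. Varshavsky, \emph{Local points
on $P$-adically uniformized Shimura varieties}, arXiv:math/0204361.

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic
curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.

\bibitem{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer.
J. Math. \textbf{78} (1956), 555--563.

\bibitem{LRS} G. Laumon, M. Rapoport and U. Stuhler,
\emph{$\cD$-elliptic sheaves and the Langlands correspondence}, Invent.
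Math. \textbf{113} (1993), 217--338.

\bibitem{PapLoc} M. Papikian, \emph{Local diophantine properties of
modular curves of $\cD$-elliptic sheaves}, arXiv:1006.3237.

\bibitem{PapDS} M. Papikian, \emph{Drinfeld--Stuhler modules},
arXiv:1701.00738.

\bibitem{Reiner} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{SerreLF} J.-P. Serre, \emph{Local fields}, Graduate Texts in
Math. 67, Springer, 1979.

\bibitem{Shimura} G. Shimura, \emph{On the real points of an arithmetic
quotient of a bounded symmetric domain}, Math. Ann. \textbf{215} (1975),
135--164.

\bibitem{Vigneras} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres
de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\end{thebibliography}

\end{document}
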